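# Enumerating Maximal Induced Perfect Subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the maximal induced perfect subgraphs of an arbitrary graph can be enumerated in incremental polynomial time. In other words, one can efficiently list the minimal vertex sets that meet every odd hole and every odd antihole. The same holds for maximal connected induced perfect subgraphs, and for perfect graphs with finitely many further induced subgraphs forbidden. The algorithm obtains each new solution by combining a bounded number of solutions already found, and the only nontrivial subroutine it calls is the recognition of perfect graphs. The method also gives short proofs of the same result for weakly chordal graphs and for strongly chordal graphs, the latter a case left open by Cao.

## 1 Introduction

Let $\mathcal P$ be a hereditary graph class. The *maximal induced $\mathcal P$ subgraphs* problem asks for all inclusion-wise maximal vertex sets of a given graph that induce a member of $\mathcal P$. In its *connected variation*, the sets must also induce connected subgraphs. There may be exponentially many solutions, so the running time is measured against the output. An algorithm runs in *incremental polynomial time* if it finds each new solution, or reports that none is left, in time polynomial in the size of the graph and the number of solutions found so far [12].

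Such algorithms are known for forests [18], bipartite and chordal graphs [7], cographs [2], interval graphs and several other subclasses of chordal graphs [3], and all classes with finitely many forbidden induced subgraphs [3, 8]. In all these cases, either the forbidden subgraphs are small or the members of the class have a simple structure, such as a vertex ordering or a tree representation.

Perfect graphs, which contain most of the classes just named, offer neither. Their forbidden induced subgraphs are the odd holes and odd antiholes [5], and even their recognition is a difficult theorem [4]. There are also reasons to expect intractability. Deciding whether a given vertex lies on an odd hole is NP-complete [1]. Vertex deletion to perfect graphs is W[2]-hard, by a reduction from hitting set [11]. Under the exponential time hypothesis, minimal hitting sets cannot be enumerated in time polynomial in the input and output, even when the sets to be hit are listed explicitly [14]. Nevertheless, we prove the following.

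**Theorem 1.1.** *The maximal induced perfect subgraphs problem and its connected variation can be solved in incremental polynomial time.*

**Corollary 1.2.** *For every finite set $\mathcal F$ of graphs, the same holds for the class of $\mathcal F$-free perfect graphs.*

To our knowledge, no algorithm polynomial in the input and output was known for perfect graphs. The first step of our proof already settles two further classes. Cao [3, Section 4.1] left the case of strongly chordal graphs open.

**Theorem 1.3.** *The maximal induced $\mathcal P$ subgraphs problem and its connected variation can be solved in incremental polynomial time when $\mathcal P$ is the class of strongly chordal graphs or the class of weakly chordal graphs.*

The exponent in Theorem 1.1 is a very large constant, which we do not try to optimize, and the algorithm stores all solutions. We do not know whether polynomial delay is achievable.

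**Uncovered sets and pins.** Call a vertex set *covered* if it is contained in a solution already found. While some solution is missing, there is a minimal uncovered set $X$ that induces a member of $\mathcal P$. For each $x\in X$, some known solution $K_x$ contains $X-x$. For any small $Z\subseteq X$, the set $\bigcap_{z\in Z}(K_z+z)$ then contains $X$, and all its forbidden subgraphs pass through all of $Z$. This is an instance of the $t$-restricted version introduced by Cao [3]. The difference is that we may place the special vertices, which we call *pins*, anywhere in $X$. For perfect graphs it follows at once that $X$ is a disjoint union of even holes, in the graph or in its complement.

**Pieces.** It remains to find a perfect superset of these even holes. From the known solutions we compute polynomially many odd holes, and call their subpaths *pieces*. We choose $X$ to consist of as few pieces as possible. If few suffice, then $X$ can be guessed. Otherwise we pin $X$ at many places and compute an odd hole $O$ through the pins. Parity arguments show that either we can guess a perfect superset of $X$, or $O$ and $X$ are joined by a large complete bipartite graph.

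**Choosing a vertex to delete.** In the last case we identify a vertex of $O$ that is not in $X$, delete it, and compute another odd hole. This may happen linearly many times, so we cannot afford to guess the vertex each time. Instead we guess one set $T$ in advance, extremal with respect to the sizes of its anticomponents. We show that $T$ determines a correct vertex in every round.

**Related work.** Lawler et al. [15] showed that, unless P = NP, the maximal sets of a general independence system cannot be enumerated in time polynomial in the input and output. Cohen et al. [6] reduced the maximal induced $\mathcal P$ subgraphs problem to graphs that are one vertex away from $\mathcal P$, and Cao [3] strengthened this reduction. Arguments about a set missed by the known solutions are standard in hypergraph dualization; see [8, 13] for hypergraphs of bounded rank or bounded conformality. Already for rank four, incremental polynomial time cannot be improved to polynomial delay under the strong exponential time hypothesis [16].

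On the structural side we use the Roussel–Rubio lemma [17] and its consequences from [5]. Lemma 3.4 is an analogue of the theorem on amenable holes of Chudnovsky et al. [4], under different hypotheses. Its proof begins like the inductive proof of the Roussel–Rubio lemma presented in [19], which is also the source of the inclusion–exclusion in Lemma 3.2. The idea of ranking the anticomponents of a common neighborhood by size comes from the cleaning procedure of [4].

**Outline.** Section 2 introduces pins and proves Theorem 1.3. Section 3 contains the parity lemmas. Section 4 presents the algorithm for perfect graphs and proves Theorem 1.1 and Corollary 1.2.

## 2 Preliminaries

The input graph $G$ is simple and has $n$ vertices. We identify a vertex set with the subgraph it induces, and write $U+v$ and $U-v$ for $U\cup\{v\}$ and $U\setminus\{v\}$. The set of vertices outside $U$ with a neighbor in $U$ is $N(U)$, and $N[U]=N(U)\cup U$.

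All paths are induced. The length of a path or cycle $P$ is $\ell(P)$, and the interior of a path $P$ is $P^\circ$. A *hole* is an induced cycle of length at least four. An *antipath*, *antihole*, or *anticomponent* is a path, hole, or component of the complement, and a set is *anticonnected* if it is connected in the complement. An antihole does not contain three pairwise nonadjacent vertices.

Two disjoint sets are *complete* to each other if all edges between them are present, and *anticomplete* if none is. A vertex is *$T$-complete* if it is adjacent to every vertex of $T$, and an edge is $T$-complete if both its ends are. All congruences are modulo two.

A *$\mathcal P$ set* is a vertex set inducing a member of $\mathcal P$, and a *solution* is a maximal $\mathcal P$ set. A *forbidden set* is a minimal set that is not a $\mathcal P$ set. We use the following known results.

**Theorem 2.1** ([4, 5]). *A graph is perfect if and only if it has no odd hole and no odd antihole. This can be decided in polynomial time.*

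**Lemma 2.2** ([17]; [5, 2.1]). *In a perfect graph, let $T$ be anticonnected, and let $p_1\cdots p_k$ be a path disjoint from $T$ of odd length at least five. Suppose that its ends are $T$-complete and none of its edges is. Then $T$ contains two nonadjacent vertices whose neighborhoods on the path are $\{p_1,p_2,p_k\}$ and $\{p_1,p_{k-1},p_k\}$.*

**Lemma 2.3** ([5, 2.3 and 2.10]). *In a perfect graph, let $T$ be anticonnected, and let $C$ be a hole disjoint from $T$ of length more than four. Suppose that $C$ has an odd number of $T$-complete edges. Then it has exactly one, say the middle edge of the subpath $c_1c_2c_3c_4$. Moreover, $T$ contains either a vertex whose neighborhood on $C$ is $\{c_2,c_3\}$, or two vertices whose neighborhoods on $C$ are $\{c_1,c_2,c_3\}$ and $\{c_2,c_3,c_4\}$.*

**Theorem 2.4** ([3, Theorems 1.4 and 1.6]). *Let $\mathcal P$ be a hereditary class.*

1. *Suppose that, for some $t$, the solutions can be enumerated in time polynomial in the input and output whenever $t$ given vertices belong to every forbidden set. Then the maximal induced $\mathcal P$ subgraphs problem can be solved in incremental polynomial time.*
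2. *If all sufficiently large minimal forbidden induced subgraphs of $\mathcal P$ are biconnected, then the problem can be solved in incremental polynomial time if and only if its connected variation can.*

Part 2 applies to all classes in Theorems 1.1 and 1.3 and Corollary 1.2. We therefore do not consider the connected variation again.

### 2.1 Candidates and pins

Let $\mathcal L$ be the list of solutions found so far. A set is *covered* if it is contained in a member of $\mathcal L$. Our algorithms compute a family of *candidates* from $G$ and $\mathcal L$. If some candidate is an uncovered $\mathcal P$ set, they extend it greedily to a solution, which is new. Otherwise they stop. The following is immediate.

**Proposition 2.5.** *Let $\mathcal P$ be recognizable in polynomial time, and let the candidates be computable in time polynomial in $n$ and $|\mathcal L|$. Suppose that all $\mathcal P$ sets are covered whenever all $\mathcal P$ sets among the candidates are covered. Then the maximal induced $\mathcal P$ subgraphs problem can be solved in incremental polynomial time.*

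A set is *$c$-definable* over a family $\mathcal A$ if it is the value of an expression with at most $c$ operations $\cup$, $\cap$, $\setminus$, $N(\cdot)$, whose operands are members of $\mathcal A$, single vertices, or $V(G)$. For constant $c$, all these sets can be listed in time polynomial in $n$ and $|\mathcal A|$.

Let $X\subseteq M$ and $x\in X$, and suppose that $K\in\mathcal L$ contains $X-x$. To *pin* $x$ (using $K$) is to replace $M$ by $M\cap(K+x)$. The new set still contains $X$, and each of its forbidden sets contains $x$. If $X$ is a minimal uncovered set, then every vertex of $X$ can be pinned.

A graph is *weakly chordal* if it has no hole or antihole of length at least five [10]. Such graphs can be recognized in polynomial time.

**Lemma 2.6.** *There is a constant $c_0$ with the following property. Let $\mathcal P$ be the class of perfect graphs or of weakly chordal graphs. Suppose that every $\mathcal P$ set that is $c_0$-definable over $\mathcal L$, in $G$ or in $\overline G$, is covered. Then every minimal uncovered $\mathcal P$ set $Y$ has at least eight vertices and induces a disjoint union of holes in $G$ or in $\overline G$.*

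*Proof.* Small sets are definable, so $|Y|\ge 8$. Both classes are closed under complementation. By Ramsey's theorem we may thus assume that $Y$ contains an independent set $S$ of three vertices.

Starting from $V(G)$, pin $S$ and any four vertices of $Y$. The resulting set is definable and uncovered, so it contains a forbidden set. This forbidden set contains the pins, and it is a hole because it contains $S$. Hence $Y$ has no triangle and no vertex of degree more than two.

Suppose that $y$ has at most one neighbor in $Y$. Pin $S+y$ and delete $N(y)\setminus Y$. The result is a definable superset of $Y$, so it contains a hole through $y$, which is impossible. Thus every vertex of $Y$ has degree two. ∎

### 2.2 Proof of Theorem 1.3

We take as candidates the $c$-definable sets over $\mathcal L$, in $G$ and in $\overline G$, for a sufficiently large constant $c$. Suppose that all $\mathcal P$ sets among them are covered, and let $Y$ be a minimal uncovered $\mathcal P$ set. By Proposition 2.5 it suffices to derive a contradiction. We do so by constructing a candidate that contains $Y$ and has no forbidden set.

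*Weakly chordal graphs.* By Lemma 2.6, after complementing if necessary, $Y$ contains two anticomplete holes of length four. Pin their eight vertices. No hole or antihole contains them all.

*Strongly chordal graphs.* We use the following facts from Farber [9]. The class is recognizable in polynomial time, and its forbidden sets are holes and suns. A *sun* consists of a clique $u_1,\dots,u_k$, with $k\ge3$, and an independent set $w_1,\dots,w_k$, where $w_i$ is adjacent exactly to $u_i$ and $u_{i+1}$, with indices modulo $k$. A vertex is *simple* if the closed neighborhoods of it and its neighbors form a chain under inclusion. Every nonempty strongly chordal graph has a simple vertex, and no hole or sun has one.

Let $y$ be a simple vertex of $Y$, and pin it. Suppose first that $y$ has at most two neighbors in $Y$. Delete its other neighbors. If it has two neighbors $a,b$ in $Y$, say with $N[a]\cap Y\subseteq N[b]$, also delete $N(a)\setminus N[b]$. Now $y$ is simple in the remaining set, so no forbidden set is left.

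Otherwise, pin three neighbors of $y$ in $Y$, let $a$ be one of them, and delete $N(y)\setminus N[a]$. No vertex of $Y$ is deleted. In any remaining forbidden set, $y$ has degree at least three, and its closed neighborhood is contained in that of $a$. A hole has no vertex of degree three. In a sun we would have $y=u_i$, but no other closed neighborhood contains both $w_{i-1}$ and $w_i$. ∎

## 3 The parity of a hole

### 3.1 Bridges

A *bridge* of a hole $C$ is a path $Q$ disjoint from $C$ of one of two kinds:

- a single vertex with two nonadjacent neighbors on $C$; or
- a longer path whose interior is anticomplete to $C$, and whose two ends have nonempty neighborhoods on $C$ that are disjoint and anticomplete to each other.

The neighbors of $Q$ on $C$ are its *marks*. We label the neighbors of one end by $0$ and those of the other end by $\ell(Q)$. The *weight* of a subpath of $C$ with marked ends is its length plus the labels of its two ends, modulo two.

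The marks divide $C$ into subpaths. Those of length one are *$Q$-edges*, and they have odd weight. The others are *gaps*. A gap forms a hole, its *gap hole*, with $Q$ or with one end of $Q$, and the length of this hole is congruent to the weight of the gap. The bridge is *even* if all its gap holes are even. Adding up the weights shows that, for an even bridge,

$$\ell(C)\equiv\text{the number of $Q$-edges}.\tag{1}$$

Let $Q$ and $Q'$ be anticomplete bridges. A *link* is a minimal subpath of $C$ that contains a mark of each. It has exactly one mark of each bridge, at its ends, and its weight is computed from the labels of these two marks. A common mark is a link of length zero. Two anticomplete links form a hole with subpaths of $Q$ and $Q'$, and its length is congruent to the sum of their weights. We call $Q,Q'$ an *even pair of bridges* if both are even and all these holes are even.

**Lemma 3.1.** *Let $Q,Q'$ be an even pair of bridges of $C$.*

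1. *If each has at least five marks, then all links have the same weight.*
2. *If they have no common mark, then $C$ is even.*

*Proof.* Anticomplete links have the same weight. Hence two links of different weights intersect or are adjacent.

(1) The union of two such links is connected. Together with its neighbors on $C$, it contains at most four marks of each bridge. The rest of $C$ is a path containing a mark of each bridge. It therefore contains a link anticomplete to both, a contradiction.

(2) Going around $C$, links alternate with *blocks*. A block is a subpath, possibly a single vertex, all of whose marks belong to one bridge. The blocks belong alternately to $Q$ and $Q'$. The weight of a block of $Q$ is congruent to its number of $Q$-edges, and likewise for $Q'$. A block and its two flanking links form a gap of the other bridge. Hence these two links have different weights exactly when the block has odd weight.

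Suppose that $C$ is odd. By (1), each bridge has an odd number of odd blocks, so links of both weights exist. Two links of different weights are joined by a subpath of length at most one, and this subpath contains an odd block. They therefore flank a common block, which is a single edge.

If there are only two links, this edge contains all marks of a bridge, which is impossible. So there are at least four links. A link shares a block with only two others, so there are at most two links of each weight. Thus there are exactly four links, and their weights alternate. Each bridge then has two odd blocks, a contradiction. ∎

**Lemma 3.2.** *Let $Q_1,\dots,Q_k$ be pairwise anticomplete even bridges of $C$. Suppose that, after adding a suitable constant to the labels of each bridge, all links between any two of them have even weight. Then the number of edges that are $Q_i$-edges for every $i$ is congruent to $\ell(C)$.*

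*Proof.* For nonempty $I\subseteq\{1,\dots,k\}$, let $e_I$ count the edges that are $Q_i$-edges for all $i\in I$. Adding the constants does not change the weights of gaps or $Q_i$-edges. A common mark is a link, so its labels agree modulo two.

Divide $C$ at the marks of all the bridges. Each resulting subpath is a gap, a link, or a $Q_i$-edge for some $i$, and only the last kind has odd weight. By inclusion–exclusion, $\ell(C)\equiv\sum_I e_I$. By induction, $e_I\equiv\ell(C)$ for each of the $2^k-2$ nonempty proper subsets $I$. The lemma follows. ∎

**Corollary 3.3.** *Let $T$ be a nonempty independent set disjoint from a hole $C$, each of whose vertices has at least five neighbors on $C$. Suppose that every hole in $C\cup T$ with one or two vertices of $T$ is even. Then the number of $T$-complete edges of $C$ is congruent to $\ell(C)$. If $C$ is odd, then every link between two vertices of $T$ has even length.*

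*Proof.* If all links are even, apply Lemma 3.2. Otherwise, by Lemma 3.1(1), all links of some pair are odd, so this pair has no common neighbor on $C$. Then $C$ has no $T$-complete edge, and it is even by Lemma 3.1(2). ∎

### 3.2 Major vertices

Let $O$ be a hole and $Z$ a vertex set. A vertex $v\notin O$ is *major* for $(O,Z)$ if $O$ has nine disjoint subpaths, each containing a vertex of $Z$ and a neighbor of $v$.

**Lemma 3.4.** *Let $O$ be an odd hole in a graph $F$, and suppose that $F-z$ is perfect for every $z\in Z$. If $D$ is a nonempty anticonnected set of major vertices, then $O$ has an odd number of $D$-complete edges.*

*Proof.* Every odd hole or odd antihole of $F$ contains $Z$. In particular $Z\subseteq O$. As $|Z|\ge 9$, the set $Z$ has three pairwise nonadjacent vertices, so $F$ has no odd antihole.

Let $v$ be major. A subpath of $O$ with no neighbor of $v$ in its interior meets at most two of the nine subpaths for $v$. Consequently, any two such subpaths together miss a vertex of $Z$. Every hole in $O\cup D$ with one or two vertices of $D$ is therefore even, and Corollary 3.3 applies to all independent subsets of $D$.

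Let $D$ be a minimal counterexample. It is not independent, so a longest antipath $Q$ in $D$ has length at least two. Let $u$ and $v$ be its ends. Both $D-u$ and $D-v$ are anticonnected, since otherwise $Q$ could be extended. Let $A$ and $B$ be the sets of $(D-u)$-complete and $(D-v)$-complete vertices of $O$, respectively. Each of $A$ and $B$ spans an odd number of edges, while $A\cap B$ spans an even number. In $D$, a vertex of $A\setminus B$ is nonadjacent only to $u$, and a vertex of $B\setminus A$ only to $v$. Call an edge between $A\setminus B$ and $B\setminus A$ *mixed*.

*The antipath $Q$ is odd.* Suppose that it is even. Every $p\in A\setminus B$ is adjacent to every $q\in B\setminus A$, since otherwise $Q+p+q$ is an odd antihole. There are an edge $p'p$ in $A$ with $p\notin B$ and an edge $qq'$ in $B$ with $q\notin A$. Then $p'pqq'$ is a subpath of $O$. Since $p'$ is nonadjacent to $q$, and $q'$ is nonadjacent to $p$, both $p'$ and $q'$ belong to $A\cap B$. Now $Q\cup\{p',p,q,q'\}$ is an odd antihole, a contradiction.

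*There is a mixed edge, and $D=Q$.* The set $D'=D-u-v$ is anticonnected. Indeed, an anticomponent of $D'$ disjoint from $Q^\circ$ would contain a nonneighbor of $u$, which would extend $Q$ to a longer antipath or to an odd antihole.

Every $D'$-complete vertex of $O$ is adjacent to $u$ or $v$, as otherwise it forms an odd antihole with $Q$. So $A\cup B$ is the set of $D'$-complete vertices of $O$, and it spans an odd number of edges. The number of mixed edges is therefore odd. For every mixed edge $pq$:

$$\text{every $Q$-complete vertex $y$ of $O$ is adjacent to $p$ or $q$,}\tag{2}$$

because otherwise $Q\cup\{p,q,y\}$ is an odd antihole. Hence $O$ has no $Q$-complete edge, and minimality gives $D=Q$.

*No vertex of $O$ is $D$-complete.* Fix a mixed edge $pq$ with $p\in A$. Take the subpath of $O$ on six vertices with middle edge $pq$, and extend it in one direction up to and including the next vertex $z\in Z$. Let $R$ be the rest of $O$. The extended subpath meets at most eight of the nine subpaths of any major vertex. So every vertex of $D$ has a neighbor in $R$.

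Apply Lemma 2.2 in the complement of $F-z$, to the set $R$ and the path $D+p+q$. We obtain two vertices of $R$, adjacent in $F$, of which one is nonadjacent in $D$ only to $u$ and the other only to $v$. They form a mixed edge in $R$. No vertex of $O$ has a neighbor both in $\{p,q\}$ and in $R$. By (2), $A\cap B=\emptyset$.

Now no vertex of $A$ is adjacent to $u$. Hence some gap $P$ of $u$ has an odd number of $(D-u)$-complete edges, all in its interior. The set $P\cup D$ misses a vertex of $Z$, so it is perfect. The hole $P+u$ is thus even and has length at least six, and Lemma 2.3 applies to it and $D-u$.

All vertices provided by that lemma are nonadjacent to $u$. Since $u$ has only one nonneighbor in the antipath $D$, we are in the first case of the lemma. That is, the neighbors of some $d\in D-u$ on $P+u$ are exactly the two ends of an edge of $P^\circ$. The two parts of $P$ on either side of this edge are links between $u$ and $d$, and their lengths add up to the odd number $\ell(P)-1$. This contradicts Corollary 3.3. ∎

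## 4 Enumeration of maximal perfect sets

The candidates are built in two stages, with constants $c_1$ and $c_2$ that are sufficiently large in this order. First we run the procedure in Figure 1 on every triple of sets that are $c_1$-definable over $\mathcal L$.

> **Procedure** reduce$(M,Z,T)$
>
> Record $M$. While $M$ is not perfect, perform the following steps. Stop if a step cannot be carried out, and break ties by a fixed order.
>
> 1. Find a forbidden set $O\subseteq M$. If it is a hole, record it; otherwise stop.
> 2. Let $\Gamma$ be the set of vertices of $M$ that are major for $(O,Z)$.
> 3. Among the anticomponents of $T$ that are not complete to $\Gamma\setminus T$, let $T_1$ be a largest one.
> 4. Let $D$ be the anticomponent of $\Gamma$ that contains $T_1$.
> 5. Delete from $M$ a $D$-complete vertex of $O$, and record the new set $M$.

*Figure 1: The procedure that records holes and vertex sets.*

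A forbidden set can be found by deleting vertices as long as the set stays imperfect. There are at most $n$ iterations, so the procedure takes polynomial time.

A *piece* is a single vertex or a subpath of a recorded hole. Every subpath of a piece is a piece. The *candidates* are the sets that are $c_2$-definable over the family consisting of $\mathcal L$, the pieces, and the recorded sets. We carry out this construction both in $G$ and in $\overline G$. It takes time polynomial in $n$ and $|\mathcal L|$. By Proposition 2.5, Theorem 1.1 follows from the next statement.

**Theorem 4.1.** *If every perfect candidate is covered, then every perfect set is covered.*

### 4.1 A counterexample with few pieces

Suppose that Theorem 4.1 fails. By Lemma 2.6, after complementing if necessary, some uncovered set is a disjoint union of even holes. Among all such sets choose one, $X$, that can be partitioned into the smallest number $m$ of pieces. Fix such a partition, and call its members the *pieces of $X$*. Note that every candidate containing $X$ is imperfect.

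A *hub* is a vertex outside $X$ that has neighbors in at least nine pieces of $X$.

**Lemma 4.2.**

1. *Every component of $X$ has more than $2000$ pieces.*
2. *Let $J$ be a set of at most two hubs. Every perfect subset of $X\cup J$ that does not contain $X$ is covered.*

*Proof.* (1) For a component $C$, some $K\in\mathcal L$ contains $X\setminus C$, by the choice of $X$. If $C$ has at most $2000$ pieces, then $(K\setminus N[C])\cup C$ is a perfect candidate containing $X$.

(2) Otherwise, such a set has a minimal uncovered subset $Y$. The vertices of $X$ have degree at most four in $X\cup J$. Lemma 2.6 thus shows that $Y$ is a disjoint union of even holes in $G$. If $Y\subset X$, then $Y$ has fewer pieces than $X$, a contradiction. So $Y$ contains a hub $w$.

The set $Y\cap X$ consists of whole components of $X$ and at most two paths. If a piece of $X$ meets $Y$ and contains a neighbor of $w$, then it contains an end of one of these paths. Hence at least $9-4=5$ pieces of $X$ are disjoint from $Y$. Restricting the other pieces to $Y$ increases their number by at most two, and the hubs add at most two more. So $Y$ can be partitioned into at most $m-1$ pieces, a contradiction. ∎

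In particular, every vertex of $X$ can be pinned. Let $P\subseteq X$ be a piece, possibly a single vertex. To *freeze* $P$ in a set $M\supseteq X$ is to pin a vertex of $P$ and delete $N(P)\setminus X$. Afterwards every vertex of $P$ has degree two in $M$. Every odd hole of $M$ then contains $P$ and its neighbors in $X$.

Freezing takes a bounded number of operations, because $N(P)\cap X$ has at most two vertices. Every superset of $X$ that we construct below likewise uses a bounded number of operations on solutions, pieces, and vertices, and is therefore a candidate.

Fix a component of $X$ and number its pieces in cyclic order. For $1\le j\le600$, let $z_j$ be the first vertex of piece number $3j-2$. For $j<600$, let $X_j$ be the path from $z_j$ to $z_{j+1}$ that consists of three pieces and $z_{j+1}$. If $X$ is disconnected, also choose a vertex $z_0$ in another component. Let $M_1$ be obtained from $V(G)$ by freezing all the vertices $z_j$, which we call *anchors*. We use the following facts throughout.

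- The set $M_1$ has no odd antihole.
- A hole of $M_1$ that misses an anchor is even.
- Every candidate $M'$ with $X\subseteq M'\subseteq M_1$ contains an odd hole.

### 4.2 Hubs

**Lemma 4.3.** *Suppose that $X$ is connected. By freezing at most $16$ further vertices, also called anchors, and deleting at most $28$ common neighborhoods of two vertices, we can obtain from $M_1$ a set $M_0\supseteq X$ with the following property. Every hub in $M_0$ has neighbors in two different components of $X$ minus the anchors.*

*Proof.* Order the path $X-z_1$ from left to right. We write $x^-$ and $x^+$ for the predecessor and successor of $x$ on $X$. The *span* of a hub in $M_1$ is the minimal subpath of $X-z_1$ that contains all its neighbors in $X$.

Choose hubs $w_1,w_2,\dots$ in $M_1$ greedily, where the span of $w_i$ runs from $a_i$ to $b_i$. A hub is *eligible* as $w_i$ if it is adjacent to at most one earlier hub and, when $i>1$, its span begins after $b_{i-1}^+$. Among the eligible hubs, take one whose span ends leftmost.

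Suppose that the process stops after $s\le8$ steps. Freeze all the vertices $b_i$ and $b_i^+$. For $i\ne j$, delete $N(w_i)\cap N(w_j)$; this set is disjoint from $X$ because the spans are disjoint.

Let $w$ be a remaining hub. It is eligible as $w_1$ but not as $w_{s+1}$. Let $i\le s$ be the largest index for which it is eligible as $w_i$. Its span ends at or after $b_i$ and begins at or before $b_i^+$. It is adjacent to neither of these two vertices. So it has neighbors on both sides of $b_i$ in $X-z_1$, as required.

It remains to rule out nine steps. The nine hubs induce a forest, so five of them are pairwise nonadjacent. Three of these have spans whose lengths have the same parity. Rename them $w_1,w_2,w_3$, and call the vertices $a_i^-$ and $b_i^+$, for $i=1,2,3$, *outer*. No outer vertex lies in one of the three spans.

The gap holes of $w_i$ within its span miss $z_1$, so they are even. For $i\ne j$, the only hole through both $w_i$ and $w_j$ in $X+w_i+w_j$ is obtained by replacing both spans, and it is even as well. The following sets are therefore perfect, and hence covered by Lemma 4.2:

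- (a) $X-y+w_i$, for every outer vertex $y$;
- (b) $X-x-x'+w_i+w_j$, where $i\neq j$, and $x$ and $x'$ are neighbors in $X$ of $w_i$ and $w_j$, respectively.

We construct a set $M'$ from $M_1$. Delete $w_1,w_2,w_3$ and their pairwise common neighbors. For each $i$, pin $a_i$, $b_i$, and three chosen neighbors of $w_i$ in $X$. Intersect with $K+y$ for a solution $K$ covering each set in (a). Intersect with $K+x+x'$ for a solution $K$ covering each set in (b) in which $x$ and $x'$ are chosen neighbors. Then $X\subseteq M'$, so $M'$ has an odd hole $O'$. It contains all pinned and all outer vertices.

A hole through both $w_i$ and $w_j$ misses a chosen neighbor of each. By (b), every such hole in $O'+w_i+w_j$ is even. By Lemma 3.1(2), at most one of the three hubs is an even bridge of $O'$. So two of them, $w_i$ and $w_j$, have an odd gap on $O'$.

By (a), an odd gap of $w_i$ contains all outer vertices. In particular it contains $a_i^-$ and $b_i^+$, so its ends are $a_i$ and $b_i$. The other path $P_i$ of $O'$ from $a_i$ to $b_i$ has even length and contains all marks of $w_i$. It is a component of $O'$ minus the outer vertices. The same holds for $j$, and $P_i\ne P_j$. Replacing $P_i$ by $a_iw_ib_i$ and $P_j$ by $a_jw_jb_j$ gives an odd hole through both hubs, a contradiction. ∎

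If $X$ is disconnected, we put $M_0=M_1$. In both cases, every odd hole of $M_0$ contains all anchors, and the anchors have degree two in $M_0$.

**Lemma 4.4.** *For every hub $w\in M_0$, the set $X+w$ is perfect. Moreover, the hubs in $M_0$ can be colored with two colors so that $X+w+w'$ is perfect for any two nonadjacent hubs of the same color. If $X$ is disconnected, one color suffices.*

*Proof.* A hole through $w$ in $X+w$ misses an anchor. This follows from Lemma 4.3 if $X$ is connected, and holds because $z_0$ and $z_1$ lie in different components otherwise. The first assertion follows.

An odd hole in $X+w+w'$ must therefore pass through both $w$ and $w'$. It consists of these two vertices and two links $L_1,L_2$ in $X$ whose lengths have different parities. Together, $L_1$ and $L_2$ contain all anchors.

Suppose that $X$ is disconnected. We may assume that $z_0\in L_1$ and $z_1\in L_2$. For $i=1,2$, the component containing $L_i$ has another link $L_i'$ that avoids $L_i^\circ$. Each of the pairs $(L_1,L_2')$, $(L_1',L_2')$, and $(L_1',L_2)$ forms with $w$ and $w'$ a hole that misses an anchor. Hence $\ell(L_1)\equiv\ell(L_2)$, a contradiction.

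Suppose that $X$ is connected. Call the components of $X$ minus the anchors *arcs*, and order them. Give a hub the first color if it has at least five neighbors in the first arc in which it has a neighbor, and the second color otherwise. Let $w$ and $w'$ have the same color.

By Lemma 4.3, each of $L_1$ and $L_2$ contains an anchor. The set $X\setminus(L_1^\circ\cup L_2^\circ)$ consists of two paths without anchors, which contain all neighbors of $w$ and $w'$ in $X$. By Lemma 4.3 again, these paths lie in different arcs, and each contains neighbors of both hubs. Each hub has at least nine neighbors in $X$. By the coloring, one of the two paths therefore contains five neighbors of each.

After removing two vertices from each end of this path, we still find a link $L_3$ in it. This link is anticomplete to $L_1$ and $L_2$, and with each of them it forms a hole that misses an anchor. So $\ell(L_1)\equiv\ell(L_3)\equiv\ell(L_2)$, a contradiction. ∎

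### 4.3 The recorded hole

A *sample* is a set of nine pairwise nonadjacent vertices in distinct pieces of $X$. A vertex complete to a sample is a hub. The *segments* of an odd hole $O\subseteq M_0$ are the components of $O\setminus\{z_1,\dots,z_{600}\}$.

**Lemma 4.5.** *There is a recorded odd hole $O\subseteq M_0$ for which no sample $S$ satisfies both of the following conditions:*

1. *every vertex of $S$ has neighbors in at least nine segments of $O$;*
2. *some vertex of $O$ is $S$-complete.*

*Proof.* For a vertex set $T$, let $\Phi(T)=\sum_A(n+1)^{|A|}$, where $A$ ranges over the anticomponents of $T$. Adding a vertex to $T$ strictly increases $\Phi$. Choose a sample $\{x_1,\dots,x_9\}$ and solutions $K_i\in\mathcal L$ with $X-x_i\subseteq K_i$ so as to maximize $\Phi(T)$, where

$$T=M_0\cap\bigcap_{i=1}^9\bigl(K_i\cap N(x_i)\bigr).$$

Let $M=M_0\cap\bigcap_i(K_i+x_i)$, and let $Z$ consist of the anchors and $x_1,\dots,x_9$. Then $X\cup T\subseteq M$, and $M-z$ is perfect for every $z\in Z$. The sets $M$, $Z$, and $T$ are built from a bounded number of solutions and vertices, without using any longer piece. They are thus $c_1$-definable over $\mathcal L$.

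*Claim.* Let $S$ be a sample, and let $w\in M$ be $S$-complete. If $T^*\subseteq T+w$ is complete to $S$, then $\Phi(T^*)\le\Phi(T)$.

We show that $(X-x)\cup(T+w)$ is covered for every $x\in S$. Suppose that it has a minimal uncovered subset $Y$. As $Y\subseteq M$ and $Y\not\subseteq K_i$, the set $Y$ contains $x_i$, for every $i$. It is either a forbidden set or a set as in Lemma 2.6. Since it contains nine independent vertices, it is a disjoint union of holes in $G$. Hence it avoids $T$. So $Y\subseteq X-x+w$, which is covered by Lemmas 4.4 and 4.2, a contradiction.

The sample $S$, together with the solutions covering these nine sets, is thus one of the choices over which we maximized. The set it defines contains $T^*$, which proves the claim.

Consider the run of reduce$(M,Z,T)$. Every forbidden set it finds is an odd hole through $Z$, and hence avoids $T$. So no vertex of $T$ is ever deleted, and $T\subseteq\Gamma$ in every iteration. As long as the current set contains $X$, it is imperfect, because it is a candidate.

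Take the last iteration that starts with a superset of $X$, and let $O$ be its hole. This iteration either stops the procedure or deletes a vertex of $X$. Suppose that a sample $S$ satisfies both conditions, and let $c\in O$ be $S$-complete. Then $S\subseteq\Gamma\setminus T$.

Step 3 can be carried out. Otherwise $T$ is complete to $S$, and $T+c$ contradicts the claim. Let $w\in\Gamma\setminus T$ have a nonneighbor in $T_1$. The set $D$ of step 4 contains $T_1+w$.

Since $S$ is independent, it lies in one anticomponent of $\Gamma$. Suppose that this anticomponent is not $D$. Then $S$ is complete to $T_1+w$. It is also complete to every anticomponent of $T$ larger than $T_1$, by the choice of $T_1$. Let $T^*$ be the union of $T_1+w$ and these larger anticomponents. In passing from $T$ to $T^*$, we lose at most $n$ terms of $\Phi$, each at most $(n+1)^{|T_1|}$, and gain the term $(n+1)^{|T_1|+1}$. This contradicts the claim.

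Hence $S\subseteq D$. By Lemma 3.4, step 5 can be carried out. The deleted vertex has nine neighbors in $X$, so it is not in $X$. This contradicts the choice of the iteration. ∎

Fix such a hole $O$. Since it is recorded, all its subpaths are pieces. When $X$ is disconnected, we also need the following observation.

**Proposition 4.6.** *Let $O'$ be an odd hole in a set $M'$ with $X\subseteq M'\subseteq M_0$. Let $y$ and $y'$ be frozen vertices in different components of $X$, and let $C$ be the component containing $y$. Then $C\setminus O'$ contains an even bridge $R$ of $O'$ that has marks in both components of $O'-y-y'$. No mark of $R$ is frozen.*

*Proof.* The two neighbors of $y$ lie in different components of $O'-y-y'$, and they are joined by the path $C-y$. Let $R$ be the interior of a shortest path between these two components in $(O'\cup C)-y-y'$. A frozen vertex has both its neighbors in $M'$ on $O'$, so it is not a mark. Thus $R$ is a bridge. Each of its gap holes misses $y$ or $y'$, and is therefore even. ∎

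**Lemma 4.7.** *At least $297$ segments of $O$ contain a hub.*

*Proof.* For $1\le j<600$, let $O_j$ be the subpath of $O$ that leaves $z_j$ along the first edge of $X_j$ and ends at the next vertex of $\{z_1,\dots,z_{600}\}$. Its interior is a segment, and each segment arises from at most two indices. Call $j$ *local* if $O_j^\circ$ is disjoint from $N[X\setminus X_j]$. It suffices to show that at most one index is local, and that $O_j^\circ$ contains a hub whenever $j$ is not local.

*Local indices.* Let $j$ be local. The last inner vertex of $O_j$ is adjacent to an anchor, so it is in $X$, and hence in $X_j^\circ$. Therefore $O_j$ ends at $z_{j+1}$.

If two indices are local, there is a set $I$ of one or two local indices such that $\sum_{j\in I}(\ell(O_j)-\ell(X_j))$ is even. Replace $X_j$ by $O_j$ in $X$ for all $j\in I$. We obtain a disjoint union of even holes with fewer pieces, since $O_j-z_{j+1}$ is a single piece. It is therefore contained in some $K\in\mathcal L$. The set

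$$M'=M_0\cap\Bigl(\Bigl(K\setminus\bigcup_{j\in I}N[X_j^\circ\cup O_j^\circ]\Bigr)\cup\bigcup_{j\in I}X_j\Bigr)$$

contains $X$, so it has an odd hole $O'$.

For $j\in I$, all vertices of $X_j$ have degree two in $M'$, and hence $X_j\subseteq O'$. Moreover, $O_j^\circ$ is anticomplete to $M'\setminus X_j$. Replacing $X_j$ by $O_j$ in $O'$ for all $j\in I$ thus gives an odd hole in $K$, a contradiction.

*Other indices.* Suppose that $j$ is not local. Let $c$ be the first vertex of $O_j^\circ$ in $N[X\setminus X_j]$; it is not in $X$. Let $q$ be the last vertex of $O_j$, up to and including $c$, that has a neighbor in $X_j^\circ$. Let $Q$ be the subpath of $O_j$ from $q$ to $c$. It is disjoint from $X$. If $q\ne c$, then the neighbors of $q$ in $X$ lie in $X_j^\circ$, those of $c$ lie outside $X_j$, and $Q^\circ$ is anticomplete to $X$.

Suppose that $c$ is not a hub. Then the three pieces of $X_j$ and at most eight other pieces of $X$ contain all neighbors of $Q$ in $X$. Freeze these pieces in $M_0$, and delete the vertices of $N[Q]$ outside them. The result contains $X$, so it has an odd hole $O'$, and $X_j\subseteq O'$.

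The path $Q$ is a bridge of $O'$ whose marks are exactly its neighbors in $X$. It has marks in both components of $O'-z_j-z_{j+1}$, so every gap hole misses an anchor. Thus $Q$ is even, and by (1) the number of $Q$-edges is odd.

If $X$ is connected, then for the same reason $Q$ is an even bridge of $X$, with the same $Q$-edges. By (1), $X$ is odd, a contradiction.

If $X$ is disconnected, let $R$ be the bridge given by Proposition 4.6 for $y=z_0$ and $y'=z_j$. The marks of $Q$ are frozen. So $R$ is anticomplete to $Q$, and they have no common mark. Also, $R$ has no mark in $X_j$.

Consider the anchors $z_0$, $z_j$, and $z_{j+1}$. Each path of $O'$ between two of them has a mark of $Q$ or $R$ in its interior. No link therefore contains two of them, and a hole formed from two links misses an anchor. So $Q,R$ is an even pair of bridges, and $O'$ is even by Lemma 3.1(2). This contradiction shows that $c$ is a hub. ∎

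### 4.4 Proofs of Theorem 4.1 and Corollary 1.2

*Proof of Theorem 4.1.* Let $H$ be a set of $297$ hubs from distinct segments of $O$. It is independent. Let $W$ be the set of vertices with at least nine neighbors in $H$. By Lemma 4.5, no sample contained in $W$ is complete to a vertex of $H$.

The set $W$ meets at most $26\cdot297$ pieces of $X$. Otherwise some vertex of $H$ has neighbors in $W$ in $27$ distinct pieces of $X$, and nine of these neighbors form a sample.

We construct a set $M'$ from $M_0$. Freeze the pieces of $X$ that meet $W$. Delete the remaining vertices of $W$, and delete $H$. For each $w\in H$, choose five neighbors in $X$. For every chosen neighbor $x$ of $w$, and every $w'\in H$ of the same color as $w$, including $w'=w$, pin $x$ using a solution that contains $X-x+w+w'$. Such a solution exists by Lemmas 4.4 and 4.2. Then $X\subseteq M'$, and the following hold.

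- (a) Every $w\in H$ has at least five neighbors on every odd hole of $M'$.
- (b) If $w,w'\in H$ have the same color, then every hole through $w$ in $M'+w+w'$ is even. Indeed, it misses a chosen neighbor of $w$, and so it lies in a solution.
- (c) If $T\subseteq H$ and $|T|\ge9$, then every odd hole of $M'$ has exactly the same $T$-complete edges as $X$.

Since $M'$ has an odd hole, Corollary 3.3 yields the following:

$$\text{if $T\subseteq H$ is monochromatic and $|T|\ge9$, then $X$ has an odd number of $T$-complete edges.}\tag{3}$$

If $X$ is connected, let $T$ be the larger color class in $H$. By Lemma 4.4, Corollary 3.3 also applies to the even hole $X$ and the set $T$. This contradicts (3).

So $X$ is disconnected, and there is only one color. Call a hub *light* on a component of $X$ if it has at most three neighbors there. Let $T\subseteq H$ have at least nine vertices. By (3), some component $C$ has an odd number of $T$-complete edges. The set $C\cup T$ misses an anchor, so it is perfect. By Lemma 2.3, some vertex of $T$ is light on $C$.

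Suppose that each component has at most $32$ light hubs in $H$. Start with $T=H$, and repeat the following nine times: find a component $C$ as above, and remove from $T$ all hubs that are light on $C$. At least $297-9\cdot32=9$ hubs remain. The nine components found are distinct, and each contains a vertex complete to the remaining hubs. These nine vertices form a sample in $W$ that is complete to a vertex of $H$, a contradiction.

Hence there are a component $C$ and a set $H'\subseteq H$ of $33$ hubs that are light on $C$. In $M'$, additionally freeze a vertex $y\in C$ and all neighbors of $H'$ on $C$. Let $O'$ be an odd hole of the resulting set. Let $R$ be given by Proposition 4.6, where $y'$ is an anchor outside $C$.

Since $R\subseteq C\setminus O'$, it is anticomplete to $H'$. By (a) and (b), it forms an even pair of bridges of $O'$ with each $w\in H'$. All vertices of $W$ on $O'$ are frozen, so no mark of $R$ is in $W$.

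Suppose that $R$ has at most four marks. By Lemma 3.1(2), each of the $33$ hubs is adjacent to one of them. Some mark then has nine neighbors in $H'$ and belongs to $W$, a contradiction.

So $R$ has at least five marks. By Lemma 3.1(1), for each $w\in H'$, all links between $w$ and $R$ have the same weight. Choose $17$ hubs for which this weight is the same, and add it to the labels of $R$. The links between two hubs are even by Corollary 3.3. By Lemma 3.2, some $R$-edge is complete to the $17$ hubs. Its ends are marks of $R$ in $W$, and this is the final contradiction. ∎

*Proof of Corollary 1.2.* Let $t$ exceed the order of every graph in $\mathcal F$. If $t$ vertices belong to every forbidden set for the class of $\mathcal F$-free perfect graphs, then every forbidden set is an odd hole or an odd antihole. The solutions are then exactly the maximal perfect sets, which Theorem 1.1 enumerates. The corollary follows from Theorem 2.4. ∎
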